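\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}_{\Lambda}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Time delay for trapping obstacles.\thanks{AMS Subject Classifications: 35P25; 35P20; 35J05; 81U99.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{{\bf Abstract}}
\medskip

We study the total time delay of a Dirichlet obstacle in $\R^d$, $d\geq2$, that is, the derivative of its scattering phase. Galkowski, Marchand, Wang and Zworski observed numerically that this derivative seems to follow Weyl's law for most frequencies even when the obstacle is trapping, and they suggested that this might be proved. We show that the leading term of Weyl's law holds for most frequencies whenever the trapped set has measure zero. We also show that it fails in general, already for smooth obstacles in the plane. Both results rest on a sharp lower bound for the time delay, valid at all large frequencies and without any regularity of the obstacle.

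\section{Introduction.}

Let $\Ob\subset\R^d$, $d\geq2$, be a compact set whose complement $\Omega$ is connected. We call $\Ob$ an \textit{obstacle}, and we assume no regularity of its boundary unless we say so. Let $H=-\Delta$ be the self-adjoint operator in $L^2(\Omega)$ with form domain $H^1_0(\Omega)$, and let $S(\lambda)$ be its scattering matrix at the frequency $\lambda>0$ (see Section \ref{BN}). The Eisenbud--Wigner time delay operator is $T(\lambda):=-iS(\lambda)^*S'(\lambda)$. Its trace, the \textit{total time delay}, equals $2\pi\sigma'(\lambda)$, where $\sigma(\lambda):=\frac{1}{2\pi i}\log\det S(\lambda)$ is the scattering phase. We normalize it as follows:
\begin{equation}
\tau(\lambda):=\frac{\sigma'(\lambda)}{c_d\lambda^{d-1}},\qquad c_d:=\frac{|\Sp|}{(2\pi)^d}.\label{tau}
\end{equation}

For smooth obstacles the scattering phase obeys Weyl's law, $\sigma(\lambda)\sim-\frac{c_d}{d}|\Ob|\lambda^d$, where $|\Ob|$ is the volume of $\Ob$ (\cite{Mel}, \cite{Rob}; see also \cite{Chr}). If the obstacle is also non-trapping, this law can be differentiated (\cite{PP}), so that
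\begin{equation}
\tau(\lambda)\rightarrow-|\Ob|,\qquad\lambda\rightarrow\infty.\label{weyl}
\end{equation}
For trapping obstacles (\ref{weyl}) may fail, because resonances close to the real axis produce high peaks of $\sigma'$. The Breit--Wigner formula of Petkov and Zworski \cite{PZ} expresses $\sigma'$ as the sum of these peaks plus an error $O(\lambda^{d-1})$. This error is as large as the Weyl term, so the formula does not determine the value of $\tau$ at a typical frequency.

Galkowski, Marchand, Wang and Zworski computed $\sigma'$ for several planar obstacles. They observed that for most frequencies it seems to agree with Weyl's asymptotics even in trapping cases (\cite{GMWZ}, Section 1.1). They suggested that this could perhaps be established rigorously, by analogy with the resolvent bounds for most frequencies of Lafontaine, Spence and Wunsch \cite{LSW}. This is the question that we consider. We know of no earlier answer to it.

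We need some definitions. For a function $f$ on $[1,\infty)$ we put
\[
\M(f):=\frac{d}{\Lambda^d}\int_1^\Lambda f(\lambda)\lambda^{d-1}d\lambda .
\]
We denote by $\mathbf{1}_E$ the characteristic function of $E$. A set $E\subset[1,\infty)$ has \textit{density zero} if $\M(\mathbf{1}_E)\to0$ as $\Lambda\to\infty$, or equivalently, if $|E\cap[1,\Lambda]|=o(\Lambda)$. We say that $f(\lambda)\to c$ \textit{for most frequencies} if the set $\{|f-c|>\varepsilon\}$ has density zero for every $\varepsilon>0$.

Let $d\omega$ be the invariant probability measure on $\Sp$, and let $\ell:=dx\,d\omega$ be the Liouville measure on $\Omega\times\Sp$. A point of $\partial\Omega$ is \textit{regular} if near this point $\Omega$ is one side of a $C^\infty$ hypersurface. We follow a billiard trajectory only as long as it meets $\partial\Omega$ transversally and at regular points. A point of $\Omega\times\Sp$ is \textit{escaping} if, in at least one of the two directions of time, its trajectory becomes a half-line contained in $\Omega$ after finitely many such reflections. The escaping points form an open set. We denote its complement in $\Omega\times\Sp$ by $K$ and we define the \textit{trapped volume}
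\[
V:=\ell(K).
\]
If $x$ is outside the convex hull $\conv\Ob$, then every line through $x$ contains a half-line that starts at $x$ and misses $\Ob$. Hence
\begin{equation}
K\subset\conv\Ob\times\Sp,\qquad|\Ob|+V\leq|\conv\Ob|.\label{hull}
\end{equation}
For a piecewise smooth obstacle the trajectories that meet an edge or are tangent to the boundary form a null set, so $V$ is the measure of the trapped set in the usual sense.

Our first result has no exceptional frequencies.

\begin{theorem}\label{T1}
For every obstacle,
\[
\liminf_{\lambda\to\infty}\tau(\lambda)\geq-|\Ob|-V\geq-|\conv\Ob|.
\]
\end{theorem}

\begin{remark}\rm
Lower bounds for the time delay go back to Wigner \cite{Wig} and, for obstacles, to Lax and Phillips \cite{LP}. The formula of \cite{PZ} gives $\tau\geq-C$ with an unspecified constant. By Santal\'o's formula (see \cite{Sto}), the constant $-|\Ob|-V$ is the normalized total time delay of the classical billiard, when the obstacle is smooth.
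\end{remark}

The second result gives a positive answer when the trapped set has measure zero.

\begin{theorem}\label{T2}
For every obstacle,
\begin{equation}
\limsup_{\Lambda\to\infty}\M\big(\big|\tau+|\Ob|\big|\big)\leq2V.\label{L1}
\end{equation}
In particular, if $V=0$, then $\tau(\lambda)\to-|\Ob|$ for most frequencies. If $V=0$ and all the points of $\partial\Omega$ are regular, then moreover
\begin{equation}
\lim_{\Lambda\to\infty}\int_\Lambda^{\Lambda+1}\big|\tau(\lambda)+|\Ob|\big|\,d\lambda=0.\label{unit}
\end{equation}
\end{theorem}

\begin{remark}\rm
The closest earlier result is due to Dyatlov and Guillarmou \cite{DG}. On manifolds without boundary whose trapped set has measure zero, they prove that the distorted plane waves converge microlocally in the mean over frequencies and directions, and they obtain rates in terms of the classical escape rate. Our argument gives no rate. On the other hand, it allows arbitrary boundaries and trapped sets of positive measure, and its main step holds at each frequency.
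\end{remark}

We turn to the negative answer. It applies to obstacles that carry a positive density of quasimodes.

\begin{condition}\rm\label{C}
There are numbers $2\leq\mu_j\to\infty$ and functions $u_j$ in the domain of $H$, supported in a fixed ball, such that for every $N$
\[
\|(H-\mu_j^2)u_j\|\leq C_N\mu_j^{-N},\qquad|(u_j,u_k)-\delta_{jk}|\leq C_N\min(\mu_j,\mu_k)^{-N}.
\]
Moreover, for some $w>0$,
\[
\frac{c_d}{d}\,(w-o(1))\Lambda^d\leq\#\{j:\mu_j\leq\Lambda\}\leq C\Lambda^d,\qquad\Lambda\to\infty.
\]
\end{condition}

\begin{theorem}\label{T3}
Suppose that Condition \ref{C} holds. Then $w\leq V$, and there is a set $J$ of finite measure such that
\begin{equation}
\limsup_{\Lambda\to\infty}\M\big((1-\mathbf{1}_J)\,\tau\big)\leq-|\Ob|-w.\label{offJ}
\end{equation}
The set $E:=\{\lambda\geq1:\tau(\lambda)\leq-|\Ob|-w/2\}$ satisfies $\liminf_{\Lambda\to\infty}\M(\mathbf{1}_E)\geq w/(2V)$. In particular, it is not true that $\tau(\lambda)\to-|\Ob|$ for most frequencies.
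\end{theorem}

Our last theorem provides such obstacles, and it shows that Theorems \ref{T1} and \ref{T2} are sharp.

\begin{theorem}\label{T4}
{\rm(i)} There are obstacles in $\R^2$ with $C^\infty$ boundary that satisfy Condition \ref{C}.

{\rm(ii)} For every $d\geq2$ there is a piecewise smooth obstacle in $\R^d$ with $V>0$ such that
\[
\tau(\lambda)\to-|\Ob|-V\quad\text{for most frequencies}.
\]
For this obstacle the first inequality in Theorem \ref{T1} and the inequality (\ref{L1}) are equalities.

{\rm(iii)} Let $\Ob=[0,L]\times([-1,0]\cup[1,2])\subset\R^2$. Then $V=0$, but $\limsup_{\lambda\to\infty}\tau(\lambda)>0$ if $L$ is large enough. Thus the exceptional frequencies in Theorem \ref{T2} cannot be removed.
\end{theorem}

\begin{remark}\rm
For a potential well in an island, the separation of the scattering phase into a smooth background and narrow steps is known from \cite{GMR} and \cite{Nak}. Families of quasimodes of positive density were used in \cite{Ste} to count resonances. The examples in (i) and (ii) are built from familiar cavities: the elliptic cavity (see \cite{Bet}) and Bunimovich's mushroom \cite{Bun}, whose quasimodes were studied in \cite{Gom}.
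\end{remark}

\begin{remark}\rm
The computations in \cite{GMWZ} are compared with Weyl's expansion including its perimeter term. Theorem \ref{T2} concerns only the leading term, while Theorems \ref{T3} and \ref{T4} show that even this term can be wrong. We do not determine the typical value of $\tau$ for every obstacle with $V>0$.
\end{remark}

The idea of the proofs is the following. We compare $\tau(\lambda)$ with the total sojourn time $I(\lambda)$ of the scattering states in a fixed ball $B_R$. Lemma \ref{formula} expresses $\tau-I$ as an integral over a region that contains no trapped points. On the escaping set the scattering states, summed over all incident directions, are distributed according to the Liouville measure (Lemma \ref{measure}). This gives $\tau=I-|B_R|+o(1+I)$. Since the error is measured in terms of $I$ itself, we need no estimate of the resolvent of $H$. The mass carried by the trapped set and by the singular part of the boundary is unknown, but it is non-negative, and Theorem \ref{T1} follows. The mean value of $I$ is given by the heat kernel. If $V=0$, this mean value coincides with the lower bound, which yields Theorem \ref{T2}. Under Condition \ref{C} a positive part of the mean value is carried by a set of frequencies of finite measure, which yields Theorem \ref{T3}.

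Section \ref{BN} collects the standard facts that we use. In Section \ref{AS} we obtain the asymptotics of the sojourn time. The four theorems are proved in Section \ref{TD}.

\section{Basic notions.}\label{BN}

We write $B_r:=\{|x|<r\}$ and we fix $0<\rho<R$ with $\Ob\subset B_\rho$. Scalar products are linear in the first argument. A function $u$ on $\Omega$ \textit{satisfies the Dirichlet condition} if $\varphi u\in H_0^1(\Omega)$ for all $\varphi\in C_0^\infty(\R^d)$. For the stationary scattering theory recalled below, which requires no regularity of $\partial\Omega$, we refer to \cite{Leis}, \cite{Chr} and Chapter 4 of \cite{DZ}.

Let $G_0(\lambda):=(-\Delta-\lambda^2-i0)^{-1}$ be the free outgoing resolvent. For $\varphi\in C_0^\infty(\R^d)$,
\begin{equation}
\|\varphi G_0(\lambda)\varphi\|_{L^2\to L^2}\leq C_\varphi\lambda^{-1},\qquad\lambda\geq1.\label{free}
\end{equation}
Put $e_0(\lambda,x,\omega):=e^{i\lambda x\cdot\omega}$. For $\lambda>0$ and $\omega\in\Sp$ there is a unique solution $e(\lambda,\cdot,\omega)$ of $(\Delta+\lambda^2)e=0$ in $\Omega$ that satisfies the Dirichlet condition and is such that $e-e_0$ is outgoing. It depends smoothly on $(\lambda,\omega)$ in the $H^1$ norm of every bounded part of $\Omega$. If $\psi\in C_0^\infty(B_\rho)$ equals $1$ near $\Ob$, the uniqueness of outgoing solutions in $\R^d$ gives
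\begin{equation}
(1-\psi)e=e_0+G_0(\lambda)[\Delta,\psi]e.\label{rep}
\end{equation}

For $g\in C^\infty(\Sp)$ let $u_g:=\int e(\lambda,\cdot,\omega)g(\omega)d\omega$. The scattering matrix is the unitary operator in $\mathfrak{h}:=L^2(\Sp,d\omega)$ determined by
\begin{equation}
u_g(r\theta)=\kappa(\lambda r)^{-\frac{d-1}{2}}\Big(e^{-i\phi}g(-\theta)+e^{i\phi}(S(\lambda)g)(\theta)\Big)+O\big(r^{-\frac{d+1}{2}}\big),\qquad r\to\infty,\label{asym}
\end{equation}
where $\phi:=\lambda r-(d-1)\pi/4$ and $\kappa:=(2\pi)^{(d-1)/2}/|\Sp|$. This expansion can be differentiated in $r$. By (\ref{rep}), the contribution of $e-e_0$ to $u_g$ equals $(\lambda r)^{-(d-1)/2}e^{i\phi}$ times a function that has a complete expansion in powers of $1/r$, which can be differentiated in $r$ and in $\lambda$. The integral kernel of $S(\lambda)-1$ is smooth in all its variables, including $\lambda$.

The spectrum of $H$ is purely absolutely continuous, and the spectral measure of $\sqrt H$ has the integral kernel $c_d\Pi_\lambda(x,y)\lambda^{d-1}d\lambda$, where
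\[
\Pi_\lambda(x,y):=\int_{\Sp}e(\lambda,x,\omega)\overline{e(\lambda,y,\omega)}\,d\omega .
\]
As $H$ commutes with complex conjugation, $\Pi_\lambda$ is real valued. For a bounded open set $W\subset\Omega$ we define the normalized \textit{total sojourn time}
\[
I(\lambda,W):=\int_W\Pi_\lambda(x,x)\,dx,\qquad I(\lambda):=I(\lambda,B_R\cap\Omega).
\]
Then, for every bounded Borel function $F\geq0$,
\begin{equation}
\Tr\big(\mathbf{1}_WF(\sqrt H)\mathbf{1}_W\big)=c_d\int_0^\infty F(\lambda)I(\lambda,W)\lambda^{d-1}d\lambda.\label{spec}
\end{equation}

Finally, we recall semiclassical measures (\cite{Zw}, Chapter 5). We regard $e(\lambda)$ as a function of $x$ with values in $\mathfrak h$, so that $\Pi_\lambda(x,x)=|e(\lambda,x)|_{\mathfrak h}^2$. Let $h_n\to0$. We call a sequence of functions $v_n:\Omega\to\mathfrak h$ \textit{admissible} if $(h_n^2\Delta+1)v_n=0$, each $v_n$ satisfies the Dirichlet condition, and the sequence is bounded in $L^2(B_r\cap\Omega;\mathfrak h)$ for every $r$. Integration by parts shows that $h_n\nabla v_n$ is bounded in the same spaces. Let $\Op_h$ be the Weyl quantization. After passing to a subsequence, there is a non-negative Radon measure $\mu$ on $\Omega\times\R^d$ such that
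\begin{equation}
\big(\Op_{h_n}(a)\varphi v_n,\varphi v_n\big)\to\int a\varphi^2\,d\mu\label{defect}
\end{equation}
for all $a\in C_0^\infty(\R^{2d})$ and all real $\varphi\in C_0^\infty(\Omega)$. The measure $\mu$ is supported in $\Omega\times\Sp$, and it satisfies $\xi\cdot\nabla_x\mu=0$. By ellipticity, (\ref{defect}) extends to symbols that grow polynomially in $\xi$, and in particular to semiclassical differential operators. The usual proofs of these facts apply to $\mathfrak h$-valued functions, because all the operators involved act in $x$ only.

\section{Asymptotics for the sojourn time.}\label{AS}

We begin with an exact formula for $\tau$. It is a form of the relation between time delay and sojourn time of Wigner and Smith (\cite{Wig}, \cite{Smi}). The use of a truncated generator of dilations goes back to Robert \cite{Rob}. We give the proof because our obstacle is arbitrary.

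Let $\chi\in C_0^\infty(\R^d)$ be real and equal to $1$ near $\overline{B_R}$. We put $Y(x):=\chi(x)x$ and
\[
\mathbf B_h:=-\frac{h^2}{2}[\Delta,Y\cdot\nabla].
\]
This is a semiclassical differential operator with compactly supported coefficients. Its principal symbol is $b(x,\xi)=\sum_{j,k}\partial_jY_k(x)\xi_j\xi_k$, and $\mathbf B_h=-h^2\Delta$ near $\overline{B_R}$.

\begin{lemma}\label{formula}
For $\lambda>0$ and $h=1/\lambda$,
\begin{equation}
\tau(\lambda)=I(\lambda)+\int_{|x|>R}\big(\mathbf B_he(\lambda,x),e(\lambda,x)\big)_{\mathfrak h}\,dx.\label{exact}
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in C^\infty(\Sp)$, $u:=u_g$ and
\[
u_1:=\lambda\partial_\lambda u-(1-\chi)\,x\cdot\nabla u.
\]
The function $u_1$ satisfies the Dirichlet condition, since $\chi=1$ near $\Ob$. From $(-\Delta-\lambda^2)\lambda\partial_\lambda u=2\lambda^2u$ and $[\Delta,x\cdot\nabla]=2\Delta$ we get
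\[
(-\Delta-\lambda^2)u_1=-[\Delta,Y\cdot\nabla]u=2\lambda^2\mathbf B_hu.
\]
For large $r=|x|$ we have $u_1=(\lambda\partial_\lambda-r\partial_r)u$. The operator $\lambda\partial_\lambda-r\partial_r$ annihilates $e_0$ and $(\lambda r)^{-(d-1)/2}e^{i\phi}$. Therefore
\[
u_1=\kappa(\lambda r)^{-\frac{d-1}{2}}e^{i\phi}\lambda S'(\lambda)g+O\big(r^{-\frac{d+1}{2}}\big),\qquad\partial_ru_1=i\lambda u_1+O\big(r^{-\frac{d+1}{2}}\big).
\]
We apply Green's formula in $B_r\cap\Omega$. The obstacle gives no boundary term, because both $u$ and $u_1$ satisfy the Dirichlet condition. The incoming term in (\ref{asym}) cancels, and we obtain
\[
2\lambda^2\int_\Omega(\mathbf B_hu)\overline u\,dx=\lim_{r\to\infty}\int_{|x|=r}\big(u_1\partial_r\overline u-\overline u\,\partial_ru_1\big)=-2i\lambda^{3-d}\kappa^2|\Sp|\,(S'g,Sg)_{\mathfrak h}.
\]
As $\kappa^2|\Sp|=(2\pi c_d)^{-1}$, this means that
\[
\int_\Omega(\mathbf B_hu_g)\overline{u_g}\,dx=\frac{(T(\lambda)g,g)_{\mathfrak h}}{2\pi c_d\lambda^{d-1}}.
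\]
We sum over an orthonormal basis of spherical harmonics. By Parseval's identity, $\tau(\lambda)=\int_\Omega(\mathbf B_he,e)_{\mathfrak h}dx$. Since $\mathbf B_he=e$ in $B_R\cap\Omega$, this is (\ref{exact}).
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{sojourn}
{\rm(a)} As $\lambda\to\infty$,
\begin{equation}
\tau(\lambda)=I(\lambda)-|B_R|+o\big(1+I(\lambda)\big).\label{main}
\end{equation}

{\rm(b)} If $\lambda_n\to\infty$ and the sequence $I(\lambda_n)$ is bounded, then for every open set $W\subset B_R\cap\Omega$,
\[
\liminf_{n\to\infty}I(\lambda_n,W)\geq|W|-V.
\]
\end{theorem}

\begin{proof}
It is enough to show that every sequence $\lambda_n\to\infty$ has a subsequence along which the assertions hold. We put
\begin{equation}
h_n:=1/\lambda_n,\qquad m_n:=1+I(\lambda_n),\qquad v_n:=m_n^{-1/2}e(\lambda_n).\label{vn}
\end{equation}
By Lemma \ref{measure} below, we may assume that $1/m_n\to\alpha\in[0,1]$ and that $v_n$ has a semiclassical measure $\mu$ that coincides with $\alpha\ell$ outside $K$.

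By (\ref{hull}), $\mu=\alpha\ell$ over $\{|x|>\rho\}$. Hence, on this open set the measures $(\mathbf B_{h_n}v_n,v_n)_{\mathfrak h}dx$ converge in the sense of distributions to
\[
\alpha\Big(\int_{\Sp}b(x,\omega)d\omega\Big)dx=\frac{\alpha}{d}\operatorname{div}Y\,dx.
\]
Near the sphere $|x|=R$ they are the non-negative measures $|v_n|_{\mathfrak h}^2dx$, and their limit does not charge that sphere. So we can pass to the limit with the sharp cutoff in (\ref{exact}):
\[
\frac{\tau(\lambda_n)-I(\lambda_n)}{m_n}\to\frac{\alpha}{d}\int_{|x|>R}\operatorname{div}Y\,dx=-\alpha|B_R|.
\]
Since $|B_R|/m_n\to\alpha|B_R|$, this proves (a).

In the situation of (b) we have $\alpha>0$. As $W$ is open and $\mu\geq0$,
\[
\liminf_{n\to\infty}\frac{I(\lambda_n,W)}{m_n}\geq\mu(W\times\Sp)\geq\alpha\,\ell\big((W\times\Sp)\setminus K\big)\geq\alpha(|W|-V).
\]
Dividing by $\alpha$ we obtain (b).
\end{proof}

It remains to identify $\mu$ on the escaping set. We first prove that semiclassical measures are invariant under transversal reflections. This fact is well known (see \cite{GL}, \cite{Burq}). The short proof below shows that only the boundary near the point of reflection matters.

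\begin{lemma}\label{reflection}
Let $\mu$ be a semiclassical measure of an admissible sequence $v_n$, and let $\Phi^t$ be the billiard flow. Suppose that the trajectory from $z_0\in\Omega\times\Sp$ to $\Phi^{t}(z_0)\in\Omega\times\Sp$ has finitely many reflections, all of them transversal and at regular points. Then $\Phi^t$ carries the restriction of $\mu$ to a small neighborhood of $z_0$ into the restriction of $\mu$ to the image of this neighborhood.
\end{lemma}

\begin{proof}
Between reflections this follows from $\xi\cdot\nabla_x\mu=0$, so it suffices to consider a short trajectory with one reflection. Near the point of reflection we use boundary normal coordinates $(s,y)$, in which $\Omega=\{s>0\}$ and the metric is $ds^2+g_s(y)$. We denote the dual variables by $(\zeta,\eta)$, and we write $h=h_n$ and $D_s=-i\partial_s$. The function $v:=(\det g_s)^{1/4}v_n$ is smooth up to $s=0$, it vanishes there, and it satisfies
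\[
Pv=0,\qquad P=(hD_s)^2-Q.
\]
Here $Q$ is a semiclassical differential operator in $y$ that depends on $s$, is formally self-adjoint with respect to $dy$, and has principal symbol $q=1-|\eta|_{g_s}^2$. Transversality means that $q>0$.

We parametrize the nearby trajectories by $(z,t)$. Here $z=(y,\eta)$ is the point of reflection, which varies in a small open set $Z$, and $t\in(-t_0,t_0)$ is the time measured from the reflection. For $\pm t\geq0$ these are smooth coordinates, up to $s=0$, on a part of the sheet $\zeta=\pm\sqrt q$. By the invariance between reflections, $\mu=d\nu_\pm(z)\,dt$ for $\pm t>0$. We have to prove that $\nu_+=\nu_-$.

Let $\beta\in C_0^\infty(Z)$, and let $\vartheta\in C_0^\infty(-t_0,t_0)$ equal $1$ near $0$. Let $a_\pm(s,y,\eta)$ be the function $\beta(z)\vartheta(t)$ on the sheet $\zeta=\pm\sqrt q$, extended by zero, and put
\[
a_0:=\frac{a_++a_-}{2},\qquad a_1:=\frac{a_+-a_-}{2\sqrt q},\qquad a:=a_0+a_1\zeta.
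\]
The functions $a_0$ and $a_1$ are smooth and compactly supported in $\{s\geq0,\ q>0\}$. We have $a=\beta\vartheta$ on both sheets, and $a_1=0$ at $s=0$.

Let $A:=A_0+A_1hD_s$, where $A_j$ is the quantization of $a_j$ in the variables $(y,\eta)$, with cutoffs in $y$ on both sides. Both $v$ and $Av$ vanish at $s=0$. Hence Green's formula gives $(PAv,v)=(Av,Pv)=0$, and so
\[
\Big(\frac ih[P,A]v,v\Big)=0.
\]
The operator $\frac ih[P,A]$ is a polynomial of degree two in $hD_s$, whose coefficients are operators in $y$. We replace $(hD_s)^2v$ by $Qv$, and we use that $v$ and $hD_sv$ are bounded in $L^2$. This gives
\[
\frac ih[P,A]v=\big(\Op_h(b_0)+\Op_h(b_1)hD_s\big)v+O_{L^2}(h),
\]
with cutoffs in $y$ as before. The symbols $b_j(s,y,\eta)$ are supported in $\{q>0\}$, and
\[
b_0+b_1\zeta=\{\zeta^2-q,a\}=2\beta(z)\vartheta'(t)\qquad\text{for }\zeta=\pm\sqrt q.
\]
As $\vartheta'=0$ near $t=0$, both $b_0$ and $b_1$ vanish near $s=0$. We can therefore pass to the limit by (\ref{defect}), and we obtain
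\[
0=\int\beta(z)\vartheta'(t)\,d\mu=\int\beta\,d\nu_--\int\beta\,d\nu_+.
\]
Since $\beta$ is arbitrary, $\nu_+=\nu_-$.
\end{proof}

\begin{lemma}\label{measure}
The sequence $v_n$ in (\ref{vn}) is admissible. If $1/m_n\to\alpha$ and $\mu$ is a semiclassical measure of $v_n$, then $\mu=\alpha\ell$ on $(\Omega\times\Sp)\setminus K$.
\end{lemma}

\begin{proof}
The coefficients of $[\Delta,\psi]$ are supported in a compact subset of $B_\rho\cap\Omega$, and the norm of $v_n$ in $L^2(B_R\cap\Omega;\mathfrak h)$ is at most $1$. By the interior estimate for $\nabla v_n$, the functions $F_n:=[\Delta,\psi]v_n$ satisfy $\|F_n\|\leq C\lambda_n$. By (\ref{rep}),
\begin{equation}
v_n=m_n^{-1/2}e_0+G_0(\lambda_n)F_n\qquad\text{for }|x|\geq\rho.\label{outside}
\end{equation}
Together with (\ref{free}), this shows that $v_n$ is admissible.

Let $(x_0,\xi_0)\in\Omega\times\Sp$ be such that the half-line $\{x_0-t\xi_0:t\geq0\}$ misses $\overline{B_\rho}$. We use the outgoing property of $G_0$, as in \cite{Burq}. Let $\varphi$ be a cutoff supported near $x_0$, and let $a$ be a real symbol supported near $(x_0,\xi_0)$. For $x\in\supp\varphi$ and $y\in\overline{B_\rho}$ the kernel of $G_0(\lambda)$ is $e^{i\lambda|x-y|}$ times an amplitude that is $O(\lambda^{(d-3)/2})$ together with all its derivatives. If the supports are small enough, $\nabla_x|x-y|$ stays at a positive distance from all $\xi$ that occur in $\supp a$. Repeated integration by parts in $x$ then gives
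\[
\|\Op_{h_n}(a)\varphi G_0(\lambda_n)F_n\|\to0.
\]
The semiclassical measure of the $\mathfrak h$-valued function $e_0$ is $\ell$. Thus, by (\ref{outside}), $\mu=\alpha\ell$ near $(x_0,\xi_0)$.

Every trajectory that escapes in the negative direction of time passes through such a point $(x_0,\xi_0)$. The measure $\ell$ is invariant under the billiard flow. Hence, by Lemma \ref{reflection}, $\mu=\alpha\ell$ near every point that escapes in the negative direction.

Finally, the left-hand side of (\ref{defect}) equals $m_n^{-1}\Tr\big(\Op_{h_n}(a)\varphi\Pi_{\lambda_n}\varphi\big)$, and it is real for real $a$. The kernel $\Pi_{\lambda_n}$ is real, and complex conjugation of the kernel of $\Op_h(a)$ replaces $a(x,\xi)$ by $a(x,-\xi)$. Therefore $\mu$ is invariant under $\xi\to-\xi$. It follows that $\mu=\alpha\ell$ also near the points that escape in the positive direction.
\end{proof}

\section{Time delay.}\label{TD}

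In this section we write
\[
f(\lambda):=\tau(\lambda)+|\Ob|,\qquad f_-:=\max(-f,0).
\]
The functions $f$ and $I$ are continuous on $[1,\infty)$.

\subsection{Proof of Theorem \ref{T1}.}

Let $\lambda_n\to\infty$. Passing to a subsequence, we may assume that $I(\lambda_n)$ either tends to infinity or is bounded. In the first case $\tau(\lambda_n)\to+\infty$ by (\ref{main}). In the second case we apply both parts of Theorem \ref{sojourn}, with $W=B_R\cap\Omega$, and we get
\[
\liminf_{n\to\infty}\tau(\lambda_n)\geq\big(|B_R|-|\Ob|-V\big)-|B_R|=-|\Ob|-V.
\]
The second inequality of the theorem is (\ref{hull}). This proves Theorem \ref{T1}.

\subsection{Proof of Theorem \ref{T2}.}

The heat kernel $p_t$ of $H$ satisfies $0\leq(4\pi t)^{d/2}p_t(x,x)\leq1$, and $(4\pi t)^{d/2}p_t(x,x)\to1$ as $t\to0$ for every $x\in\Omega$. By (\ref{spec}) and dominated convergence,
\[
(4\pi t)^{d/2}c_d\int_0^\infty e^{-t\lambda^2}I(\lambda)\lambda^{d-1}d\lambda\to|B_R|-|\Ob|,\qquad t\to0.
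\]
The same expression with $1$ in place of $I$ equals $1$. Since $I\geq0$, Karamata's Tauberian theorem gives
\[
\M(I)\to|B_R|-|\Ob|,\qquad\Lambda\to\infty.
\]
In particular $\M(1+I)$ is bounded. It follows from (\ref{main}) that
\begin{equation}
\M\big(\big|\tau-I+|B_R|\big|\big)\to0,\qquad\text{and hence}\qquad\M(f)\to0.\label{mean}
\end{equation}
By Theorem \ref{T1}, $f_-$ is bounded and $\limsup_{\lambda\to\infty}f_-(\lambda)\leq V$. As $|f|=f+2f_-$, we obtain (\ref{L1}). If $V=0$, then $f\to0$ for most frequencies by Chebyshev's inequality.

Suppose now that $V=0$ and that the boundary is smooth. We use the following known consequence of Ivrii's description \cite{Ivr} of the singularity of the wave trace at $t=0$ (see \cite{PP}, \cite{Mel}, \cite{Rob}). It requires no assumption on trapping. There is $t_1>0$ such that, if $\varrho$ is a Schwartz function with $\int\varrho=1$ and $\supp\widehat\varrho\subset(-t_1,t_1)$, then
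\[
\int_1^\infty\varrho(\Lambda-\lambda)\sigma'(\lambda)\,d\lambda=-c_d|\Ob|\Lambda^{d-1}+O(\Lambda^{d-2}).
\]
We choose $\varrho\geq0$ with $\varrho>0$ on $[-1,1]$. By (\ref{tau}),
\[
\int_1^\infty\varrho(\Lambda-\lambda)f(\lambda)\lambda^{d-1}d\lambda=o(\Lambda^{d-1}).
\]
The same holds with $f_-$ in place of $f$, because $f_-$ is bounded and tends to zero. Therefore it holds with $|f|=f+2f_-$. Restricting the integral to $[\Lambda,\Lambda+1]$ we get (\ref{unit}). This proves Theorem \ref{T2}.

\subsection{Proof of Theorem \ref{T3}.}

We take $R$ so large that all the $u_j$ are supported in $B_R$, and we put
\[
J:=\bigcup_j[\mu_j-\delta_j,\mu_j+\delta_j],\qquad\delta_j:=\mu_j^{-d-1}.
\]
By the upper bound on the number of the $\mu_j$, the set $J$ has finite measure. Let $\mathbf P_\Lambda$ be the spectral projection of $\sqrt H$ onto $J\cap[1,\Lambda]$, and consider the indices $j$ with $\Lambda^{1/2}\leq\mu_j\leq\Lambda-1$. Their number $n(\Lambda)$ satisfies
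\[
\frac{c_d}{d}(w-o(1))\Lambda^d\leq n(\Lambda)\leq C\Lambda^d.
\]
For these indices the spectral theorem gives, for every $N$,
\[
\|(1-\mathbf P_\Lambda)u_j\|\leq(\mu_j\delta_j)^{-1}\|(H-\mu_j^2)u_j\|=O(\Lambda^{-N}).
\]
The entries of their Gram matrix are $\delta_{jk}+O(\Lambda^{-N})$, so this matrix has norm $1+o(1)$. Hence, with $W=B_R\cap\Omega$,
\[
(1-o(1))\,n(\Lambda)\leq\sum_j(\mathbf P_\Lambda u_j,u_j)\leq(1+o(1))\Tr\big(\mathbf{1}_W\mathbf P_\Lambda\mathbf{1}_W\big).
\]
By (\ref{spec}), this shows that $\liminf\M(\mathbf{1}_JI)\geq w$. As $\M(\mathbf{1}_J)\to0$, the first relation in (\ref{mean}) gives $\liminf\M(\mathbf{1}_Jf)\geq w$. The second relation then gives
\begin{equation}
\limsup_{\Lambda\to\infty}\M\big((1-\mathbf{1}_J)f\big)\leq-w,\label{offJf}
\end{equation}
which is (\ref{offJ}).

By Theorem \ref{T1}, $f\geq-V-o(1)$, and so $w\leq V$. By the definition of $E$ we also have $f\geq-w/2-V\mathbf{1}_E-o(1)$. Inserting this in (\ref{offJf}) we get $V\liminf\M(\mathbf{1}_E)\geq w/2$. This proves Theorem \ref{T3}.

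\subsection{Proof of Theorem \ref{T4}.}

In parts (i) and (ii) we use the following elementary decay estimate. Let $y''=Uy$ on an interval $(p,p')$, where $U\geq c^2\mu^2$ with $c>0$. Suppose that $y$ is real, $y(p)=0$ and $\|y\|_{L^2(p,p')}\leq C$. Then, for each fixed $p''<p'$,
\begin{equation}
|y|+|y'|=O(e^{-c'\mu})\quad\text{on }(p,p''],\qquad\mu\to\infty,\label{decay}
\end{equation}
with some $c'>0$. Indeed, after a change of sign $y$ is non-negative, convex and increasing. Fix $t'\in(p'',p')$. The $L^2$ bound and the monotonicity give $y(t')=O(1)$. The maximum principle gives $y(t)\leq y(t')e^{-c\mu(t'-t)}$ for $t\leq t'$. The bound for $y'$ then follows from convexity.

\medskip
\noindent\textit{Part} (i). We use the elliptic coordinates $x_1+ix_2=\cosh(s+i\theta)$. Let $D$ be the region $|s|<1$, $\pi/4<\theta<3\pi/4$. Its sides $s=\pm1$ are two opposite arcs of an ellipse. Let $\Ob$ be any obstacle with smooth boundary that contains these two arcs and is disjoint from $D$. For instance, we can take two smooth bodies that lie outside the ellipse and touch it along the arcs.

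In $D$ the equation $-\Delta u=\mu^2u$ reads
\[
-(\partial_s^2+\partial_\theta^2)u=\mu^2(\cosh^2s-\cos^2\theta)u,\qquad\tfrac12\leq\cosh^2s-\cos^2\theta\leq\cosh^21.
\]
Let $\alpha_n(\mu)$ be the $n$-th Dirichlet eigenvalue of $-\partial_s^2-\mu^2\cosh^2s$ on $(-1,1)$. Let $\beta_m(\mu)$ be the $m$-th Dirichlet eigenvalue of $-\partial_\theta^2+\mu^2\cos^2\theta$ on $(\pi/4,3\pi/4)$. If $\alpha_n(\mu)+\beta_m(\mu)=0$, the product of the corresponding eigenfunctions is a Dirichlet eigenfunction of $D$ with eigenvalue $\mu^2$. The sum $\alpha_n+\beta_m$ equals $(\pi n/2)^2+4m^2$ at $\mu=0$, and its derivative with respect to $\mu^2$ lies between $-\cosh^21$ and $-1/2$. So it has a unique positive zero $\mu_{nm}$, and
\[
n\leq\mu_{nm}\leq3n\qquad\text{for }1\leq m\leq n/100.
\]

The normalized products $\phi_{nm}$ are orthonormal in $L^2(D)$. This is clear for different eigenvalues. If $\mu_{nm}=\mu_{n'm'}$ for two different pairs, then $n\neq n'$ and $m\neq m'$, because one-dimensional Dirichlet eigenvalues are simple. Both pairs of factors are then orthogonal, and the claim follows since the weight is the difference of a function of $s$ and a function of $\theta$.

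Let $m\leq n/100$ and $\mu=\mu_{nm}$. By the min-max principle, with test functions supported in $|\theta-\pi/2|\leq1/5$,
\[
\beta_m(\mu)\leq\mu^2/25+(5\pi m/2)^2\leq\mu^2/20.
\]
Thus (\ref{decay}) applies to the angular factor on the two intervals where $\cos^2\theta\geq1/10$. It shows that $\phi_{nm}$ and $\partial_\theta\phi_{nm}$ are $O(e^{-c'\mu})$ in $L^2$ of the part of $D$ where $\cos^2\theta\geq1/5$. We multiply $\phi_{nm}$ by a fixed smooth function of $\theta$ that equals $1$ where $\cos^2\theta\leq1/5$ and vanishes near $\pi/4$ and $3\pi/4$, and we extend the product by zero to $\Omega$. The resulting functions belong to the domain of $H$ and satisfy the first two estimates in Condition \ref{C}. The number of pairs with $m\leq n/100$ and $\mu_{nm}\leq\Lambda$ lies between $c\Lambda^2$ and $\Lambda^2$ for large $\Lambda$. So Condition \ref{C} holds.

\medskip
\noindent\textit{Part} (ii). We write $x=(x',x_d)$, we fix $0<a<1$, and we put
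\[
D:=\{|x|<1,\ x_d>0\},\qquad Z:=\{|x'|<a,\ x_d\leq0\},\qquad\Ob:=\overline{B_2}\setminus(D\cup Z).
\]
The cavity $D$ communicates with the exterior through the cylinder $Z$. For $a\leq b<1$ let
\[
V(b):=\ell\{(x,\xi)\in D\times\Sp:|x\wedge\xi|>b\}.
\]
This function is positive and continuous. We claim that $V=V(a)$.

In proving the claim we disregard the null set of points whose trajectories meet an edge or are tangent to the boundary. Reflections in the lateral boundary of $Z$ preserve $\xi_d$. Hence almost every point over $\Omega\setminus D$ is escaping, and so is almost every point whose trajectory passes from $D$ into $Z$. In $D$ the distance $|x\wedge\xi|$ from the origin to the line of motion is conserved. If $|x\wedge\xi|>a$, the trajectory never reaches the opening $\{x_d=0,\ |x|<a\}$, so that $(x,\xi)\in K$.

If $0<|x\wedge\xi|<a$, we unfold the trajectory by reflection in $\{x_d=0\}$. We obtain a billiard trajectory in the unit ball, which lies in a two-dimensional plane through the origin. For almost all initial data this plane meets $\{x_d=0\}$ in a line, and the rotation number of the trajectory is irrational. Its chords are then dense among the chords tangent to the circle of radius $|x\wedge\xi|$ in that plane. One of them crosses $\{x_d=0\}$ at a distance less than $a$ from the origin. So the original trajectory enters $Z$, and the claim follows.

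Next we verify Condition \ref{C} with $w=V(b)$, for any $b\in(a,1)$. The half-ball $D$ has an orthonormal basis of Dirichlet eigenfunctions of the form
\[
c\,r^{1-d/2}J_\nu(\mu r)\,Y_l(x/r),\qquad r=|x|,\quad\nu=l+\tfrac d2-1,\quad J_\nu(\mu)=0.
\]
Here $Y_l$ is a spherical harmonic of degree $l$ that is odd in $x_d$. The space of such harmonics has dimension $\binom{l+d-3}{d-2}\sim\nu^{d-2}/(d-2)!$. We keep the eigenfunctions with $\nu\geq b\mu$.

The function $y(r)=\sqrt rJ_\nu(\mu r)$ vanishes at $0$ and satisfies
\[
y''=\Big(\frac{\nu^2-1/4}{r^2}-\mu^2\Big)y.
\]
Fix $a<a'<a''<b$. For large $\mu$ the coefficient in this equation is at least $c^2\mu^2$ on $(0,a'')$. By (\ref{decay}), the eigenfunctions that we keep and their radial derivatives are $O(e^{-c'\mu})$ in $L^2(D\cap B_{a'})$. We multiply them by a fixed smooth radial function that vanishes near $\overline{B_a}$ and equals $1$ outside $B_{a'}$, and we extend them by zero. The resulting functions belong to the domain of $H$ and satisfy the first two estimates in Condition \ref{C}.

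It remains to count them. The number of zeros of $J_\nu$ in $(0,\mu]$ is
\[
\frac1\pi\int_0^1\Big(\mu^2-\frac{\nu^2}{r^2}\Big)_+^{1/2}dr+O(1),
\]
uniformly in $\nu\geq0$ and $\mu>0$, and there are no such zeros if $\mu\leq\nu$ (see, for example, \cite{FLPS}). We use this with $\mu=\min(\Lambda,\nu/b)$ and we replace the sum over $l$ by an integral. The number of our eigenfunctions with frequency at most $\Lambda$ is then
\begin{equation}
\frac{1}{\pi(d-2)!}\int_0^\infty\!\!\int_0^1\Big(\min(\Lambda,\nu/b)^2-\frac{\nu^2}{r^2}\Big)_+^{1/2}dr\,\nu^{d-2}d\nu+o(\Lambda^d).\label{count}
\end{equation}
We compare this with a volume in phase space. Let $\xi_r$ be the radial component of $\xi\in\R^d$, and let $\nu=|x\wedge\xi|$. After integration over the angles, the measure $dx\,d\xi$ on $D\times\R^d$ becomes
\[
\tfrac12|\Sp|\,|\mathbb S^{d-2}|\,\nu^{d-2}dr\,d\xi_r\,d\nu=\frac{(2\pi)^{d-1}}{(d-2)!}\,\nu^{d-2}dr\,d\xi_r\,d\nu.
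\]
Hence the main term in (\ref{count}) equals
\[
(2\pi)^{-d}\big|\{(x,\xi)\in D\times\R^d:|\xi|\leq\Lambda,\ |x\wedge\xi|\geq b|\xi|\}\big|=\frac{c_d}{d}V(b)\Lambda^d.
\]
So Condition \ref{C} holds with $w=V(b)$.

By Theorem \ref{T1}, the negative part of $f+V$ tends to zero. Therefore (\ref{offJf}) gives
\[
\limsup_{\Lambda\to\infty}\M\big((1-\mathbf{1}_J)|f+V|\big)\leq V-V(b),
\]
where $J$ depends on $b$ and has finite measure. For $\varepsilon>0$ it follows that
\[
\limsup_{\Lambda\to\infty}\M\big(\mathbf{1}_{\{|f+V|>\varepsilon\}}\big)\leq\frac{V-V(b)}{\varepsilon}.
\]
Letting $b\to a$ we see that $f\to-V$ for most frequencies. In particular $\liminf\tau=-|\Ob|-V$. Since $f_-$ is bounded, we also have $\M(f_-)\to V$. By (\ref{mean}), $\M(|f|)=\M(f)+2\M(f_-)\to2V$.

\medskip
\noindent\textit{Part} (iii). Let $D:=(0,L)\times(0,1)$ be the gap between the two rectangles. Reflections in the horizontal sides of $D$ preserve $\xi_1$, so almost every point over $D$ is escaping. By (\ref{hull}), $V=0$.

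Fix $\varphi\in C_0^\infty(0,1)$ with $\|\varphi\|=1$, and put $C_0:=\|\varphi''\|$. The functions
\[
u_n(x):=(2/L)^{1/2}\varphi(x_1/L)\sin(n\pi x_2),\qquad x\in D,
\]
extended by zero, are normalized, and $\|(H-n^2\pi^2)u_n\|=C_0L^{-2}$. Let
\[
J_n:=\{\lambda>0:|\lambda^2-n^2\pi^2|\leq2C_0L^{-2}\}.
\]
By the spectral theorem and (\ref{spec}),
\[
\frac34\leq\big(\mathbf{1}_{J_n}(\sqrt H)u_n,u_n\big)\leq\frac1{2\pi}\int_{J_n}I(\lambda,D)\lambda\,d\lambda.
\]
As $\int_{J_n}\lambda\,d\lambda\leq2C_0L^{-2}$, there is $\lambda_n\in J_n$ with $I(\lambda_n,D)\geq3\pi L^2/(4C_0)$.

If $I(\lambda_n)$ is unbounded, then $\limsup\tau=+\infty$ by (\ref{main}). Otherwise we apply Theorem \ref{sojourn} with $W=B_R\setminus\conv\Ob$. This set is disjoint from $D$, and $|W|=|B_R|-3L$. We obtain
\[
\liminf_{n\to\infty}\tau(\lambda_n)\geq\frac{3\pi L^2}{4C_0}+|W|-|B_R|=\frac{3\pi L^2}{4C_0}-3L,
\]
which is positive for large $L$. This proves Theorem \ref{T4}.

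\end{document}
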